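\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[margin=3.5cm]{geometry}
\usepackage{tikz}
\tikzset{>=latex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\title{Small sums of five roots of unity by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barber proved that, for every $n$, some non-zero sum of five complex $n$th roots of unity has size $O(n^{-4/3})$.
We prove the stronger bound $O(n^{-3/2})$ in a few lines, by rounding two angles one after the other.
No Diophantine approximation is needed.
The same rounding gives a short proof of Barber's result that $O(n^{-7/3})$ is attained infinitely often.
\end{abstract}

\maketitle

\section{Introduction}

How close to $0$ can a sum of $k$ complex $n$th roots of unity come without vanishing?
The question is due to Myerson~\cite{myerson}.
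We write $f(k,n)$ for the least absolute value of such a non-zero sum, with repeated roots allowed.

For $k \leq 4$ the answer is understood: $f(2,n)$ and $f(3,n)$ have order $1/n$, and $f(4,n)$ has order $1/n^2$ (see~\cite{myerson} and~\cite[Section~2]{barber}).
For $k=5$, Barber~\cite[Theorem~1]{barber} proved that $f(5,n) = O(n^{-4/3})$.
His argument perturbs a regular pentagon, takes a Taylor expansion, and makes the linear term small using rational approximations to the golden ratio.
These approximations must satisfy congruence conditions, and are built from Fibonacci numbers separately for each class of $n$ mod $5$.
The recent papers of Kalogirou~\cite{kalogirou} and Cheng~\cite{cheng} both quote the exponent $4/3$, and we know of no earlier improvement valid for all $n$.

Our main result is that a much simpler argument gives a better exponent.

\begin{theorem}\label{thm:uniform}
Every positive integer $n$ satisfies $f(5,n) \leq 65n^{-3/2}$.
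\end{theorem}

Since $n^{-3/2} \leq n^{-4/3}$, this contains Barber's theorem.
The method also shortens the proof of his second result.

\begin{theorem}[{\cite[Theorem~2]{barber}}]\label{thm:often}
The bound $f(5,n) = O(n^{-7/3})$ holds along an infinite sequence of $n$.
\end{theorem}

We describe the construction in Section~\ref{sec:configuration}, and prove Theorems~\ref{thm:uniform} and~\ref{thm:often} in Sections~\ref{sec:uniform} and~\ref{sec:often}.
Neither proof depends on a result from the papers cited.

Both of the configurations we use come from~\cite[Section~6]{barber}, which is the closest earlier work.
There Barber combines the first of them with Zaharescu's theorem~\cite{zaharescu} on small values of $q^2\xi$ mod $1$ to reach $n^{-11/8+o(1)}$ when $6$ divides $n$, and observes that an extension to other $n$ would beat the exponent $4/3$.
What is new here is the way the two angles are chosen.
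Rounding one variable and then correcting the error with a square is itself an old device, familiar from the bound of Bambah and Chowla~\cite{bambah-chowla} on gaps between sums of two squares.

\section{Perturbing a triangle and a diameter}\label{sec:configuration}

Write $e(x) = \exp(2\pi i x)$.
For integers $a$ and $b$, let
\begin{align*}
z(a,b) & = 1 + e(a/n) + e(-a/n) + e(b/n) + e(-b/n)
\\ & = 1 + 2\cos(2\pi a/n) + 2\cos(2\pi b/n).
\end{align*}
This is a real sum of five $n$th roots of unity.
By the double angle formula,
\begin{equation}\label{eqn:square}
z(a,b) = \big(2\cos(\pi b/n)\big)^2 - \big(1 - 2\cos(2\pi a/n)\big).
\end{equation}

Both brackets vanish when $a/n = 1/6$ and $b/n = 1/2$, where the five points form an equilateral triangle and the ends of a diameter (Figure~\ref{fig:configuration}).
Rounding $a$ up to an integer makes the second bracket non-negative and $O(1/n)$.
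To cancel it, the first bracket need only be $O(n^{-1/2})$, and in that range its square moves in steps of $O(n^{-3/2})$ as $b$ varies.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\draw (0,0) circle (1);
\foreach \t in {0,63,-63,163,-163}
  \draw[->] (0,0) -- (\t:1);
\foreach \t in {60,-60,180}
  \draw[dashed,gray] (0,0) -- (\t:1);
\draw (0:1.15) node {$1$};
\draw (0.7,1.08) node {$e(a/n)$};
\draw (0.75,-1.08) node {$e(-a/n)$};
\draw (-1.35,0.33) node {$e(b/n)$};
\draw (-1.42,-0.33) node {$e(-b/n)$};
\end{tikzpicture}
\caption{$z(a,b)$ for $a/n$ near $1/6$ and $b/n$ near $1/2$.}
\label{fig:configuration}
\end{figure}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

\begin{proof}
The trivial bound $f(5,n) \leq 5$ is enough for $n \leq 3$, so let $n \geq 4$.
Put $a = \lceil n/6 \rceil$ and $\delta = 1 - 2\cos(2\pi a/n)$.
The angle $2\pi a/n$ lies in $[\pi/3, \pi]$ and is within $2\pi/n$ of $\pi/3$, so
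\[
0 \leq \delta \leq 4\pi/n < 4.
\]
As $b$ runs through $0, 1, \ldots, n$, the number $2\cos(\pi b/n)$ falls from $2$ to $-2$ in steps of at most $2\pi/n$.
Take the last $b$ for which it exceeds $\sqrt\delta$.
Then
\[
\sqrt\delta < 2\cos(\pi b/n) \leq \sqrt\delta + 2\pi/n.
\]
Squaring, subtracting $\delta$ and using \eqref{eqn:square}, we obtain
\[
0 < z(a,b) \leq \frac{4\pi\sqrt\delta}{n} + \frac{4\pi^2}{n^2} \leq \frac{8\pi^{3/2} + 2\pi^2}{n^{3/2}} < \frac{65}{n^{3/2}}. \qedhere
\]
\end{proof}

It is instructive to compare this with the pentagon.
There a unit change in either $a$ or $b$ moves the sum by $\Theta(1/n)$, so any finer control has to come from playing one off against the other, which is a Diophantine problem.
Here the second angle sits near a stationary point of the cosine and supplies the fine control by itself.
The residue class of $n$ affects only the value of $\delta$.
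When $6$ divides $n$ we have $\delta = 0$, and the proof returns the sum of size $4\sin^2(\pi/n)$ described in~\cite[Section~1]{barber}.

The argument also applies to seven roots.
Adjoining $e(a'/n)$ and $e(-a'/n)$ with $a' = \lceil n/4 \rceil$ replaces $\delta$ by $\delta - 2\cos(2\pi a'/n)$, which lies in $[0, 8\pi/n]$ for $n \geq 7$.
Choosing $b$ as before recovers the bound $f(7,n) = O(n^{-3/2})$, which Kalogirou~\cite[Theorem~1]{kalogirou} proved by inhomogeneous Diophantine approximation.

\section{Proof of Theorem~\ref{thm:often}}\label{sec:often}

We keep Barber's idea of fixing a perturbation with a small linear term and then choosing $n$ so that the higher order terms cancel it.
Following his suggestion in~\cite[Section~6]{barber}, we work near $a/n = 1/3$, $b/n = 1/4$ and approximate $\sqrt 3$.
His proof locates the right $n$ by expanding to third order and solving a quadratic.
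We instead stop just before a change of sign, as in Section~\ref{sec:uniform}, which also guarantees that the sum is non-zero.

\begin{proof}
Let $p, q$ be positive integers with $p^2 - 3q^2 = 1$.
The powers of $2 + \sqrt 3$ give such pairs with $q$ arbitrarily large.
Since $\sqrt 3 q < p \leq 2q$, the number $\varepsilon = p - \sqrt 3 q = 1/(p + \sqrt 3 q)$ satisfies
\[
\frac{1}{4q} < \varepsilon < \frac{1}{3q}.
\]
Let
\[
g(x) = 1 + 2\cos(2\pi/3 - 2qx) + 2\cos(\pi/2 + px).
\]
Whenever $12$ divides $n$, the value $g(2\pi/n) = z(n/3 - 2q, n/4 + p)$ is a sum of five $n$th roots of unity.

We have $g(0) = 0$, $g'(0) = -2\varepsilon$, $g''(0) = 4q^2$ and $|g'''| \leq 32q^3$.
Hence, for $0 < x \leq q^{-3}$,
\begin{equation}\label{eqn:taylor}
g(x)/x = -2\varepsilon + 2q^2x + O(q^{-3})
\qquad \text{and} \qquad
g'(x) = O(1/q),
\end{equation}
with absolute implied constants.
For large $q$ it follows that $g(2\pi/n)$ is positive at $n = 12q^3$, since $\pi/3 > 2/3$, and negative at $n = 36q^3$, since $\pi/9 < 1/2$.
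So there is a multiple $n$ of $12$ with $12q^3 \leq n < 36q^3$ and
\[
g\big(2\pi/n\big) > 0 \geq g\big(2\pi/(n+12)\big).
\]
These two arguments of $g$ lie in $(0, q^{-3}]$ and differ by less than $24\pi/n^2$.
By \eqref{eqn:taylor} and the mean value theorem,
\[
0 < g(2\pi/n) = O\!\left(\frac{1}{qn^2}\right) = O(n^{-7/3}).
\]
As $n \geq 12q^3$, letting $q$ grow gives infinitely many such $n$.
\end{proof}

\end{document}
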